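\documentclass[notitlepage]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{rk}[pro]{Remark}
\newtheorem{ex}[pro]{Example}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\pfd}{pfd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\sadd}{\underline{add}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Finitistic dimension of stratifying systems]{A short proof of the finitistic dimension bounds for stratifying systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\theta,\leq)$ be a stratifying system over a finite dimensional algebra, and let $\F(\theta)$ be its category of filtered modules. F. Huard, M. Lanzilotta and O. Mendoza proved that the finitistic dimension of $\F(\theta)$ is finite when at most two members of $\theta$ have infinite projective dimension. They gave two explicit bounds in terms of the Igusa-Todorov function $\Psi$.

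We obtain both bounds from a single exact sequence, with no case distinction. The proof starts from the definition of $\Psi$ and quotes none of its properties. The same tools recover their theorems on systems with one and with three members of infinite projective dimension.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Basic notations}
We fix a finite dimensional algebra $R$ over an algebraically closed field $k$. Module means finitely generated left $R$-module, and $\pd 0=0$. For a class $\mathcal C$ of modules, $\pfd\mathcal C$ is the supremum of the finite projective dimensions occurring in $\mathcal C$, and $\F(\mathcal C)$ is the class of modules having a finite filtration with factors in $\mathcal C$. The projective dimension of a filtered module is at most the largest one among its factors.

The syzygy $\Omega$ is an additive endofunctor of the category of modules modulo projectives, the \emph{stable category}; see \cite{ARS}. We write $X\approx Y$ if $X$ and $Y$ are isomorphic there, that is, isomorphic up to projective summands. A morphism is \emph{stably invertible} if it is invertible there. We put $\sadd V:=\add(V\oplus R)$.

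\subsection{Stratifying systems}
A \emph{stratifying system} $(\theta,\leq)$ of size $t$ \cite{ES,MMS1} is a family of indecomposable modules $\theta(1),\dots,\theta(t)$ with
$$\Hom_R(\theta(j),\theta(i))=0\ \ (j>i),\qquad \Ext^1_R(\theta(j),\theta(i))=0\ \ (j\geq i).$$
We set $\infty_\theta:=\{i:\pd\theta(i)=\infty\}$. For $I\subseteq\{1,\dots,t\}$ we write $\F_I:=\F(\{\theta(j):j\in I\})$, and $\F_{>i}$ when $I=\{j:j>i\}$.

\subsection{Ext-projective modules}
Let $\mathcal P(\theta)$ be the class of modules $X$ with $\Ext_R^1(X,\F(\theta))=0$. By \cite{MMS2}, for each $i$ there is an indecomposable module $Q(i)$, unique up to isomorphism, with an exact sequence
\begin{equation}\label{epss}
0\to K(i)\to Q(i)\to\theta(i)\to0,\qquad Q(i)\in\mathcal P(\theta),\quad K(i)\in\F_{>i}.
\end{equation}
The module $Q:=\bigoplus_iQ(i)$ is the \emph{Ext-projective cover} of $\bigoplus_i\theta(i)$. It enters the statement of the main theorem, and \eqref{epss} is all that the proof uses about it.

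\section{The stratifying system approach}

Standardly stratified algebras have finite finitistic dimension \cite{AHLU}. Starting from this fact, Huard, Lanzilotta and Mendoza \cite{HLM} conjectured that $\pfd\F(\theta)$ is finite for every stratifying system. This would follow from the finitistic dimension conjecture, to which a counterexample has recently been announced \cite{OAI}. The main theorem of \cite{HLM}, Theorem 4.8 there, settles the case $\infty_\theta=\{i_0,i_1\}$ with the estimate
$$\pfd\F(\theta)\leq s+2+\min(\alpha,\beta).$$
Here $s$ bounds the projective dimensions of the other members of $\theta$, and $\alpha,\beta$ are two values of $\Psi$. The full statement is Theorem \ref{two} below.

The original proof, the only one we know of, first disposes of the modules involving at most one of $\theta(i_0),\theta(i_1)$. It then reaches the two bounds by separate routes. The bound $\alpha$ comes from an inequality of Y. Wang \cite{Wa}. The bound $\beta$ comes from the structure of the Ext-projective covers of arbitrary filtered modules \cite{MMS2}, in two subcases. Both routes rely on the properties of $\Psi$ established by K. Igusa and G. Todorov \cite{IT}, and on the further inequality $\Psi(X)\leq1+\Psi(\Omega X)$ of \cite{HLM}.

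Two observations make these steps unnecessary. First, it is enough to cover the single layer $\theta(i_0)$ of a filtered module. Covering it by a projective module gives $\alpha$, and covering it by $Q(i_0)$ gives $\beta$. Second, one can follow a single morphism $f$ and ask when $\Omega^nf$ becomes stably invertible. Then no two values of $\Psi$ have to be compared. The whole proof consists of Lemma \ref{syz}, Proposition \ref{key}, Lemma \ref{layer} and the argument under Theorem \ref{two}.

The ingredients have the following sources. Proposition \ref{key} is a shifted form of the inequality of \cite{IT}, and the use of Fitting's lemma in its proof is due to Igusa and Todorov; compare \cite[Section 3.2]{BLM}. Shifting a two-term resolution by syzygies underlies J. Wei's Igusa-Todorov classes \cite{We}. Lemma \ref{layer}(a) is standard \cite{MMS2}, and Lemma \ref{layer}(b) is essentially \cite[Lemma 4.6(b)]{HLM}. The sequence \eqref{main} comes from a split pullback. This device is classical for projective modules (see \cite{BLM,We}), and \cite{HLM} uses it with an Ext-projective module in the proof of Theorem 4.10(b). All of these statements are proved below.

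\section{Igusa-Todorov's function}

Let $\mathcal K$ be the free abelian group on the isomorphism classes of indecomposable non-projective modules. A module $X$ has a class $[X]\in\mathcal K$, obtained by discarding its projective summands, and $[X]=[Y]$ exactly when $X\approx Y$. The syzygy acts by $\Omega[X]=[\Omega X]$.

For a module $V$, let $\langle V\rangle\subseteq\mathcal K$ be generated by the classes of its direct summands. The ranks of the free groups $\Omega^m\langle V\rangle$ are finite and non-increasing. So there is a least $\Phi(V)\geq0$ such that $\Omega$ is injective on $\Omega^m\langle V\rangle$ for all $m\geq\Phi(V)$. Following \cite{IT}, put
$$\Psi(V):=\Phi(V)+\pfd\{\text{direct summands of }\Omega^{\Phi(V)}V\}.$$

\begin{lem}\label{syz}
Let $0\to A\xrightarrow{f}B\xrightarrow{g}C\to0$ be exact, and let $n\geq0$.
\begin{itemize}
\item[(a)] If $\pd C\leq n$, then $\Omega^nf$ is stably invertible.
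\item[(b)] If $\pd A<n$, then $\Omega^ng$ is stably invertible.
\item[(c)] If $\Omega^nf$ is stably invertible, then $\pd C\leq n+1$.
\end{itemize}
\end{lem}

\begin{proof}
The horseshoe lemma gives an exact sequence $0\to\Omega^nA\to B_n\to\Omega^nC\to0$, with $B_n\approx\Omega^nB$, whose maps represent $\Omega^nf$ and $\Omega^ng$. In (a) its last term is projective, so it splits. In (b) its first term is zero. In (c), $\Ext_R^m(f,-)$ is invertible for all $m>n$, so the long exact sequence gives $\Ext_R^{n+2}(C,-)=0$.
\end{proof}

\begin{pro}\label{key}
Let $0\to A\xrightarrow{f}B\to C\to0$ be exact with $\pd C<\infty$. If $\Omega^nA$ and $\Omega^nB$ lie in $\sadd V$, then $\pd C\leq n+1+\Psi(V)$.
\end{pro}

\begin{proof}
Put $p:=\Phi(V)$ and $q:=\Psi(V)-p$. By Lemma \ref{syz}(a), $\Omega^mf$ is stably invertible for large $m$. Hence a power of $\Omega$ kills $[\Omega^nA]-[\Omega^nB]\in\langle V\rangle$. By the definition of $p$, already $\Omega^p$ kills it. Thus $Z:=\Omega^{n+p}A\approx\Omega^{n+p}B$, and we may represent $\Omega^{n+p}f$ by an endomorphism $h$ of $Z$.

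By Fitting's lemma, $Z=Z_0\oplus Z_1$ with $h$ nilpotent on $Z_0$ and invertible on $Z_1$. In the stable category, a nilpotent endomorphism is invertible only when its domain is projective. Therefore, for every $m\geq0$,
$$\Omega^{n+p+m}f\text{ is stably invertible}\iff\pd Z_0\leq m.$$
The left side holds for large $m$, so $\pd Z_0$ is finite. As $Z_0\in\sadd\Omega^pV$, the definition of $q$ gives $\pd Z_0\leq q$. So the left side holds for $m=q$, and Lemma \ref{syz}(c) applies.
\end{proof}

\section{Main results}

From now on $(\theta,\leq)$ is a stratifying system of size $t$, and $s\geq0$ is an integer. In \cite{HLM}, $s$ is always the least integer allowed by the hypotheses below.

\begin{lem}\label{layer}
Let $M\in\F_I$.
\begin{itemize}
\item[(a)] There is a chain $M=M_1\supseteq M_2\supseteq\dots\supseteq M_{t+1}=0$ such that $M_j/M_{j+1}\simeq\theta(j)^{m_j}$, with $m_j=0$ for $j\notin I$.
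\item[(b)] If $\pd\theta(j)\leq s$ for all $j\in I\setminus\{i\}$, then $\Omega^{s+1}M\approx\Omega^{s+1}\theta(i)^{m_i}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If a factor $\theta(j)$ of a filtration lies directly above a factor $\theta(i)$ with $j>i$, their extension splits and we may exchange them. This sorts the factors. Each block of equal factors is a direct sum because $\Ext_R^1(\theta(j),\theta(j))=0$.

(b) In $M\hookleftarrow M_i\twoheadrightarrow\theta(i)^{m_i}$, the cokernel of the first map and the kernel of the second have projective dimension at most $s$. By Lemma \ref{syz}, $\Omega^{s+1}$ makes both maps stably invertible.
\end{proof}

We begin with one module of infinite projective dimension. This case is not needed for the main theorem.

\begin{teo}[{\cite[Theorem 4.7]{HLM}}]\label{one}
Suppose that $\infty_\theta=\{i_0\}$ and $\pd\theta(j)\leq s$ for $j\neq i_0$. Then $\pfd\F(\theta)\leq s$, and $\Psi(M)\leq s+1+\Psi(\Omega^{s+1}\theta(i_0))$ for all $M\in\F(\theta)$.
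\end{teo}

\begin{proof}
Put $n:=s+1$ and $V:=\Omega^n\theta(i_0)$. For $M\in\F(\theta)$, Lemma \ref{layer} gives $\Omega^nM\approx V^{m_{i_0}}$. If $\pd M$ is finite, this forces $m_{i_0}=0$, and so $\pd M\leq s$.

For the second claim we argue as in \cite[Section 3]{HLM}. Since $\Omega^n\langle M\rangle\subseteq\langle V\rangle$, the integer $r:=n+\Phi(V)-\Phi(M)$ is non-negative. If $Z$ is a summand of $\Omega^{\Phi(M)}M$ of finite projective dimension, then $\Omega^rZ\in\sadd\Omega^{\Phi(V)}V$. Hence $\pd Z\leq r+\Psi(V)-\Phi(V)$, that is, $\Phi(M)+\pd Z\leq n+\Psi(V)$.
\end{proof}

\begin{teo}[{\cite[Theorem 4.8]{HLM}}]\label{two}
Let $i_0<i_1$, and suppose that $\pd\theta(j)\leq s$ for $j\neq i_0,i_1$. Then
$$\pfd\F(\theta)\leq s+2+\min(\alpha,\beta),$$
where $\alpha:=\Psi(\Omega^{s+1}\theta(i_1)\oplus\Omega^{s+2}\theta(i_0))$ and $\beta:=\Psi(\Omega^{s+1}(Q\oplus\theta(i_1)))$.
\end{teo}

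\begin{proof}
Let $M\in\F(\theta)$ have finite projective dimension. In the chain of Lemma \ref{layer}(a), put $L:=M_{i_0}$, $N:=M_{i_0+1}$ and $a:=m_{i_0}$. Since $\pd(M/L)\leq s$, we have $\pd L<\infty$ and $\pd M\leq\max(s,\pd L)$. So it suffices to bound $\pd L$.

Take any exact sequence $0\to K\to E\to\theta(i_0)\to0$ with $\Ext_R^1(E,N)=0$. The epimorphism $E^a\to\theta(i_0)^a\simeq L/N$ lifts to a map $\lambda:E^a\to L$. Then $(e,x)\mapsto\lambda(e)+x$ maps $E^a\oplus N$ onto $L$, with kernel isomorphic to $\lambda^{-1}(N)=K^a$. This gives an exact sequence
\begin{equation}\label{main}
0\to K^a\to E^a\oplus N\to L\to0.
\end{equation}
By Lemma \ref{layer}(b), $\Omega^{s+1}$ sends every module in $\F_{>i_0}$, and in particular $N$, into $\sadd\Omega^{s+1}\theta(i_1)$. We apply Proposition \ref{key} to \eqref{main} with $n=s+1$, for two choices of $E$.
\begin{itemize}
\item Let $E$ be the projective cover of $\theta(i_0)$. Then $K=\Omega\theta(i_0)$, so we may take $V=\Omega^{s+1}\theta(i_1)\oplus\Omega^{s+2}\theta(i_0)$. Hence $\pd L\leq s+2+\alpha$.
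\item Let $E=Q(i_0)$. Then $K=K(i_0)\in\F_{>i_0}$, so we may take $V=\Omega^{s+1}(Q\oplus\theta(i_1))$. Hence $\pd L\leq s+2+\beta$.\qedhere
\end{itemize}
\end{proof}

\begin{rk}
The proof shows that $Q$ may be replaced by its summand $Q(i_0)$ in $\beta$. For $\alpha$ it uses only that $\Ext_R^1(\theta(j),\theta(i))=0$ for $j\geq i$. So that bound holds for any finite family of modules with this property, over any Artin algebra.
\end{rk}

We turn to three modules of infinite projective dimension. The hypotheses of \cite{HLM} in this case are formulated through two further notions, which we recall.

First, the multiplicity of $\theta(i)$ in $M\in\F(\theta)$ is independent of the filtration \cite{ES}. We write $\supp M$ for the set of those $i$ for which it is non-zero. Second, each $M\in\F(\theta)$ has a right minimal $\mathcal P(\theta)$-approximation $\pi_M:Q_0(M)\to M$, which is surjective with kernel in $\F(\theta)$ \cite{MMS2}. This is the \emph{Ext-projective cover} of $M$. Covers commute with finite direct sums, and the cover of $\theta(i)$ is the map in \eqref{epss}.

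\begin{defi}[{\cite[Definition 4.9]{HLM}}]
Let $\infty_\theta=\{i_0<i_1<i_2\}$. The category $\F(\theta)$ has
\begin{itemize}
\item[(a)] the \emph{3-finitistic property} if $\pd\Ker\pi_M<\infty$ whenever $\pd M<\infty$ and $i_1,i_2\in\supp\Ker\pi_M$;
\item[(b)] the \emph{3-cardinal property} if $\supp\Ker\pi_M$ contains at most one element of $\infty_\theta$ whenever $\supp M\cap\infty_\theta=\{i_0,i_1\}$.
\end{itemize}
\end{defi}

\begin{lem}\label{cover}
If $M\in\F(\theta)$, then $Q_0(M)\in\add Q$ and
$$\supp\Ker\pi_M\subseteq\bigcup_{i\in\supp M}\supp K(i).$$
\end{lem}

\begin{proof}
Since $Q\in\mathcal P(\theta)$, the horseshoe construction applies to the sequences \eqref{epss} along a filtration of $M$. It gives $0\to K'\to Q'\to M\to0$, with $Q'\in\add Q$ and $K'$ filtered by the $K(i)$, $i\in\supp M$. As $K'\in\F(\theta)$, the map $Q'\to M$ is a right $\mathcal P(\theta)$-approximation. Thus $Q'\simeq Q_0(M)\oplus Q''$ and $K'\simeq\Ker\pi_M\oplus Q''$ for some $Q''\in\add Q\subseteq\F(\theta)$. Multiplicities are additive, so the claim follows.
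\end{proof}

\begin{teo}\label{three}
Let $\infty_\theta=\{i_0<i_1<i_2\}$, and suppose that $\pd\theta(j)\leq s$ for $j\notin\infty_\theta$. Put $\theta_{1,2}:=\theta(i_1)\oplus\theta(i_2)$ and $\varepsilon_0:=\Psi(\Omega^{s+1}\theta(i_2)\oplus\Omega^{s+2}\theta(i_1))$. Assume that either
\begin{itemize}
\item[(a)] $\F(\theta)$ has the 3-finitistic property and $n\geq s+2+\varepsilon_0$, or
\item[(b)] $\F(\theta)$ has the 3-cardinal property and $n\geq s+1$.
\end{itemize}
Then, for every module $W$,
$$\pfd\F(\theta)\leq n+1+\Psi(\Omega^n(\theta_{1,2}\oplus Q)\oplus W).$$
\end{teo}

\begin{proof}
As in Theorem \ref{two}, it suffices to bound $\pd L$ for $L\in\F_{\{i_0,\dots,t\}}$ of finite projective dimension. Let $N:=\Ker\pi_L$. By Lemma \ref{cover}, $N\in\F_{>i_0}$ and $Q_0(L)\in\add Q$. By Proposition \ref{key}, applied to $0\to N\to Q_0(L)\to L\to0$, we only need $\Omega^nN\in\sadd\Omega^n\theta_{1,2}$. Lemma \ref{layer}(b) gives this unless $i_1,i_2\in\supp N$. So suppose that both indices occur.

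In case (a), $\pd N$ is then finite. Theorem \ref{two} for the system $\{\theta(j):j>i_0\}$ gives $\pd N\leq s+2+\varepsilon_0\leq n$, so $\Omega^nN$ is projective.

In case (b), apply the 3-cardinal property to $\bigoplus_{i\neq i_2}\theta(i)$. It shows that the support of $\bigoplus_{i\neq i_2}K(i)$ contains at most one element of $\infty_\theta$. The support of $K(i_2)$ contains none. By Lemma \ref{cover}, $\supp N$ contains at most one, a contradiction.
\end{proof}

\begin{rk}
Theorem \ref{three} contains \cite[Theorem 4.10]{HLM}. Take $W=\Omega^{n+1}(\theta(i_0)\oplus\theta(i_1))$. With $n=s+3+\varepsilon_0$, part (a) is exactly the bound of part (a) there. The bound of part (b) there is a maximum of two numbers, and with $n=s+1$ our part (b) shows that the second of them suffices. The last paragraph of the proof also shows that the 3-cardinal property implies the 3-finitistic property, since it prevents $i_1$ and $i_2$ from both occurring in any $\Ker\pi_M$.
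\end{rk}

\section{Examples}

The following algebras attain the bound of Theorem \ref{two}. They also show that $\pfd\F(\theta)$ cannot be bounded in terms of $s$ and $t$ alone.

\begin{ex}
Let $d\geq2$. Consider the quiver
$$u\longleftarrow2\longleftarrow1\longrightarrow v_1\longrightarrow v_2\longrightarrow\cdots\longrightarrow v_d$$
with one loop added at $u$, and let $R$ be its path algebra modulo all paths of length two. The simple modules satisfy $\Omega S(x)=\bigoplus_{x\to y}S(y)$. Hence $\pd S(v_j)=d-j$, while $S(u)$, $S(1)$ and $S(2)$ have infinite projective dimension.

The modules $\theta(1):=S(1)$ and $\theta(2):=S(2)$ form a stratifying system, and we may take $s=0$. Here
$$\Omega\theta(2)\oplus\Omega^2\theta(1)=S(u)^2\oplus S(v_2)=:V.$$
The group $\Omega^m\langle V\rangle$ has rank two for $m<d-2$ and rank one for $m\geq d-2$. Moreover $\Omega^{d-2}V=S(u)^2\oplus S(v_d)$ with $S(v_d)$ projective. Thus $\alpha=d-2$.

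On the other hand, let $P(1)$ be the projective cover of $S(1)$. The module $M:=P(1)/S(v_1)$ is an extension of $\theta(1)$ by $\theta(2)$, and $\pd M=1+\pd S(v_1)=d$. Therefore $\pfd\F(\theta)=d=s+2+\alpha$.
\end{ex}

\begin{thebibliography}{20}

\bibitem{AHLU} I. \'Agoston, D. Happel, E. Luk\'acs, L. Unger. Finitistic dimension of standardly stratified algebras. {\it Comm. Algebra} 28 (2000), 2745--2752.

\bibitem{ARS} M. Auslander, I. Reiten, S. O. Smal\o. {\it Representation Theory of Artin Algebras.} Cambridge University Press, 1995.

\bibitem{BLM} M. Barrios, M. Lanzilotta, G. Mata. A survey on Igusa-Todorov functions. arXiv:2310.09283.

\bibitem{ES} K. Erdmann, C. S\'aenz. On standardly stratified algebras. {\it Comm. Algebra} 31 (2003), 3429--3446.

\bibitem{HLM} F. Huard, M. Lanzilotta, O. Mendoza. An approach to the finitistic dimension conjecture. {\it J. Algebra} 319 (2008). Statements are numbered as in arXiv:0710.2328.

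\bibitem{IT} K. Igusa, G. Todorov. On the finitistic global dimension conjecture for Artin algebras. In {\it Representations of algebras and related topics,} Fields Inst. Commun. 45, Amer. Math. Soc., 2005, 201--204.

\bibitem{MMS1} E. Marcos, O. Mendoza, C. S\'aenz. Stratifying systems via relative simple modules. {\it J. Algebra} 280 (2004), 472--487.

\bibitem{MMS2} E. Marcos, O. Mendoza, C. S\'aenz. Stratifying systems via relative projective modules. {\it Comm. Algebra} 33 (2005), 1559--1573.

\bibitem{OAI} OpenAI. An algebra of infinite little finitistic dimension. Preprint, 23 September 2026, github.com/openai/math.

\bibitem{Wa} Y. Wang. A note on the finitistic dimension conjecture. {\it Comm. Algebra} 22(7) (1994).

\bibitem{We} J. Wei. Finitistic dimension conjecture and conditions on ideals. arXiv:1109.6103.

\end{thebibliography}
\end{document}
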